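# Einstein–Yang–Mills solitons of arbitrary rank via a deformation argument

Claude

*Autonomous unpublished manuscript*

*MSC2020: 83C20, 81T13, 58E05, 34B40*

**Abstract.** We prove that the static, spherically symmetric Einstein–Yang–Mills equations have infinitely many globally regular, asymptotically flat solutions for every compact simple gauge group. For a group of rank $\ell\ge2$ we find $\ell$ infinite families, none of whose members is an embedded Bartnik–McKinnon soliton, and we identify the limit of the masses in each family. The masses are minimax values of the ADM mass. The proof adapts the deformation argument of Ikoma and Tanaka. Here the Pohozaev condition is the equality of the ADM and Komar masses, and it supplies the one Einstein equation that a Palais–Smale sequence does not provide.

## 1. Introduction

Consider a static, spherically symmetric metric
$$ds^2=-\sigma^2\mu\,dt^2+\mu^{-1}dr^2+r^2d\Omega^2,\qquad \mu=1-\frac{2m(r)}r,$$
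coupled to a purely magnetic Yang–Mills field with amplitudes $w(r)\in\mathbb R^\ell$. The Einstein–Yang–Mills equations are
$$m'=\mu|w'|^2+\frac{V(w)}{r^2},\qquad \sigma'=\frac{2\sigma|w'|^2}{r},\qquad r^2(\sigma\mu w')'=\frac\sigma2\nabla V(w),\tag{1.1}$$
where
$$V(w)=\frac12\sum_{i,k=1}^\ell h_{ik}(w_i^2-\lambda_i)(w_k^2-\lambda_k).$$
We assume throughout:

**(h)** The matrix $h$ is symmetric and positive definite, $h_{ik}\le0$ for $i\ne k$, and $\sum_kh_{ik}\lambda_k=1$ for all $i$.

It follows that $\lambda_i>0$. The points $(\pm\sqrt{\lambda_1},\dots,\pm\sqrt{\lambda_\ell})$ are called *vacua*.

Every compact simple group of rank $\ell$, with the principal action of the rotation group, leads to (1.1); see [BS, OK1]. After normalizing the amplitudes and the unit of length, $2h$ is the Gram matrix of the simple roots. For $SU(n)$ we have $\ell=n-1$, $h_{ii}=1$, $h_{i,i\pm1}=-\frac12$, all other entries zero, and $\lambda_i=i(n-i)$; see [K].

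A *soliton of mass $M>0$* is a solution of (1.1) on $(0,\infty)$ with $\mu,\sigma>0$ which satisfies the usual boundary conditions: for some vacua $v_0,v_\infty$,
$$w=v_0+O(r^2),\quad w'=O(r),\quad m=O(r^3),\quad \sigma\to\sigma_0>0\qquad(r\to0),\tag{1.2}$$
$$w\to v_\infty,\quad rw'\to0,\quad m\to M,\quad\sigma\to1\qquad(r\to\infty).\tag{1.3}$$

For $SU(2)$, solitons were discovered numerically by Bartnik and McKinnon [BM]. Their existence was then proved by shooting, beginning with [SWYM].

**Theorem 1.1** ([SW, BFM]). *Let $\ell=1$ and $h=1$. For every $k\ge1$ there is a soliton for which $w$ has exactly $k$ zeros.*

An $SU(2)$ soliton $\bar w$ gives a soliton for any $h$ through $w_i(r)=\sqrt{\lambda_i}\,\bar w(r/R)$, where $R^2=\sum_i\lambda_i$. Such solitons are called *embedded*. All their components have the same zeros.

For $\ell\ge2$, Künzle [K] and Oliynyk and Künzle [OK1, OK2] constructed local solutions near $r=0$ and $r=\infty$, and studied the behavior that a global solution must have. Non-embedded solitons have been computed numerically for groups of low rank [K, KKS, KKSW]. The existence theorems known to us concern black holes [MW, Ru] or a negative cosmological constant [BW, Ba]. To the best of our knowledge, the existence of non-embedded asymptotically flat solitons for general gauge groups has remained open. Our main result settles this question.

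**Theorem 1.2.** *Assume (h), fix $j\in\{1,\dots,\ell\}$ and set*
$$Q_j=\frac{\lambda_j}{\sqrt{(h^{-1})_{jj}}}.$$
*There is a sequence of solitons with masses $0<M_1<M_2<\cdots$ and $M_k\to Q_j$. Each of them has the following properties.*

*(i) $w_j$ changes sign and has finitely many zeros.*

*(ii) $w_i>0$ on $(0,\infty)$ for $i\ne j$.*

*(iii) If $h$ is irreducible, as it is for a simple group, no component of $w$ is constant.*

*In particular, for $\ell\ge2$ none of these solitons is embedded.*

For $SU(n)$ we have $Q_j^2=nj(n-j)/2$. We do not prescribe the exact number of zeros, and we do not treat black holes.

Sudarsky and Wald [SuW] proposed a heuristic minimax explanation of the $SU(2)$ solitons, in which they appear as critical points of the ADM mass. Corlette and Wald [CW] carried out a scheme of this kind for harmonic maps between spheres. They used a reflection symmetry and a singular solution of infinite index, and we use the same two ingredients. With gravity there is a further obstacle, since mass can be lost by collapse at the center.

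To overcome it we use an idea of Ikoma and Tanaka [IT], which builds on Jeanjean [J] and Hirata and Tanaka [HT]. One adds a scaling parameter to the unknowns, constructs a deformation in the enlarged space, and projects it back. Compactness is then needed only for those Palais–Smale sequences which satisfy a Pohozaev identity asymptotically.

We work with the logarithm $\tau$ of the isotropic radius, so that scaling is the translation $(\Phi_\theta u)(\tau)=u(\tau-\theta)$. In Section 2 we write $w=w^*+u$ for a suitable constant $w^*$ and define the mass $I(u)$ on a Hilbert space $H$. The Pohozaev functional is
$$P(u)=\frac{d}{d\theta}\Big|_{\theta=0}I(\Phi_\theta u).$$
Our compactness condition is the following.

**(PSP)$_c$** If $I(u_n)\to c$, $\|dI(u_n)\|\to0$ and $P(u_n)\to0$, then a subsequence of $w^*+u_n$ converges locally uniformly to the amplitudes of a soliton of mass $c$ satisfying (i)–(iii).

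**Proposition 1.3.** *(PSP)$_c$ holds for every $c\in(0,Q_j)$.*

Let us explain the role of $P$. The Hamiltonian constraint and the lapse equation hold by the construction of $I$, and $dI=0$ is the Yang–Mills equation. These three equations have a first integral, and the remaining Einstein equation says that it vanishes. It need not vanish for a local limit that has lost mass at the center; see Remark 3.3. The first integral turns out to be a multiple of the difference between the ADM mass and the Komar mass, and $P$ is exactly this difference. For the equality of the two masses in stationary spacetimes, and for its relation to scaling, see [Be, HS].

In contrast to [IT], the convergence in (PSP)$_c$ is only local, and the limit does not belong to $w^*+H$. We therefore prove a version of the deformation lemma in which neighborhoods of the critical set are replaced by conditions on finitely many linear functionals.

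Section 2 introduces the mass functional. Section 3 contains the proofs of Proposition 1.3 and Theorem 1.2. The deformation lemma is proved in Section 4.

## 2. The variational setting

From now on $j$ is fixed and $Q=Q_j$. A dot denotes $d/d\tau$.

### 2.1. Preliminaries

For $x\in\mathbb R^\ell$ let $x^\pm\ge0$ be its componentwise positive and negative parts. By (h),
$$x^+\cdot hx^-\le0.\tag{2.1}$$
Hence $hx\ge0$ implies $x\ge0$, so $h^{-1}$ has nonnegative entries. The same holds for the principal submatrices of $h$.

Write $b(w)=(w_i^2-\lambda_i)_i$, so that $V=\frac12b\cdot hb$ and $\frac12\partial_iV=w_i(hb)_i$. Define $w^*$ by
$$w_j^*=0,\qquad w_i^*>0\ \text{ and }\ \sum_{k\ne j}h_{ik}(w_k^*)^2=1\quad(i\ne j).$$
Then $b^*=b(w^*)$ satisfies
$$hb^*=-\Lambda e_j,\qquad \Lambda=1-\sum_{k\ne j}h_{jk}(w_k^*)^2\ge1.$$
Thus $b^*\le0$, $\lambda_j=\Lambda(h^{-1})_{jj}$ and $2V(w^*)=\Lambda\lambda_j=Q^2$.

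We shall find solutions with values in the box
$$\mathcal B=\prod_i\mathcal B_i,\qquad \mathcal B_j=[-\sqrt{\lambda_j},\sqrt{\lambda_j}],\qquad\mathcal B_i=[w_i^*,\sqrt{\lambda_i}]\quad(i\ne j).$$
The critical points of $V$ in $\mathcal B$ are $w^*$ and two vacua. Indeed, at such a point $(hb)_i=0$ for $i\ne j$, and either $w_j=0$ or $(hb)_j=0$.

We modify $V$ outside $\mathcal B$. Let $\beta_i\in C^1(\mathbb R)$ be equal to $t^2-\lambda_i$ on $\mathcal B_i$ and be continued by the tangent lines of this parabola at the endpoints. Set
$$\beta(w)=(\beta_i(w_i))_i,\qquad \widetilde V=\tfrac12\beta\cdot h\beta.$$
Then $\widetilde V=V$ and $\nabla\widetilde V=\nabla V$ on $\mathcal B$, and $\widetilde V$ is even in $w_j$. With $D=\beta(w)-b^*$ we have $D_j\ge0$ and
$$\widetilde V(w)=\tfrac12Q^2-\Lambda D_j+\tfrac12D\cdot hD.\tag{2.2}$$
In particular,
$$\widetilde V(w)\ge\tfrac12Q^2\quad\text{if }w_j=0.\tag{2.3}$$
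Each $\beta_i$ is affine with nonzero slope near $\pm\infty$, and $\nabla \widetilde V$ is locally Lipschitz and vanishes at $w^*$. Hence
$$|\nabla\widetilde V(w)|\le C|w-w^*|,\qquad \widetilde V(w)\ge C^{-1}|w|^2-C,\qquad\nabla\widetilde V(w)\cdot(w-w^*)\ge\widetilde V(w)-C.\tag{2.4}$$

### 2.2. The mass functional

We write the spatial metric as $f(\tau)^4(d\tau^2+d\Omega^2)$. As in the conformal method, $f$ is determined from the energy density $E=|\dot w|^2+V(w)$ by the Hamiltonian constraint
$$4\ddot f=f-2Ef^{-3}.\tag{2.5}$$
Let $\mathcal E$ be the set of nonnegative functions $E=p+q$, where $p>0$ is a constant and $q\in L^1(e^{-\tau}d\tau)$. We give it the topology of the pairs $(p,q)$.

**Lemma 2.1.** *For $E\in\mathcal E$, equation (2.5) has a unique positive solution such that $f-e^{\tau/2}$ is bounded. It satisfies*
$$f(\tau)=e^{\tau/2}+\frac12\int_{\mathbb R}e^{-|\tau-s|/2}Ef^{-3}\,ds,\tag{2.6}$$
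$$C^{-1}(1+e^{\tau/2})\le f\le C(1+e^{\tau/2}),\tag{2.7}$$
*where $C$ is locally uniform in $E$.*

*Proof.* With $E_n=E1_{[-n,n]}$ in place of $E$, Schauder's theorem gives a solution $f_n\ge e^{\tau/2}$ of (2.6). From (2.6) we get $|\dot f_n|\le f_n/2$, and then
$$f_n(\tau)^4\ge\tfrac12e^{-2}\int_\tau^{\tau+1}E_n.$$
Since $\int_\tau^{\tau+1}E\ge p-e^{\tau+1}\|q\|$, the lower bound in (2.7) holds for $f_n$ on $[-n,n]$, uniformly in $n$. Thus
$$E_nf_n^{-3}\le CE\min\{1,e^{-3\tau/2}\}\le C(p+|q|e^{-\tau}),$$
and $f_n-e^{\tau/2}$ is uniformly bounded. The Arzelà–Ascoli theorem and dominated convergence give $f$.

If $z$ is the difference of two solutions, then $z$ is bounded and $4\ddot z\ge z$ where $z>0$. So $z^+$ is convex and bounded, hence constant, hence zero. ∎

We define the ADM mass by
$$\mathcal M(E)=\int_{\mathbb R}e^{s/2}Ef^{-3}\,ds<\infty.$$
Formula (2.6) can be written as
$$f=e^{\tau/2}F_++e^{-\tau/2}F_-,\qquad 2\dot f=e^{\tau/2}F_+-e^{-\tau/2}F_-,\tag{2.8}$$
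where
$$F_+=1+\frac12\int_\tau^\infty e^{-s/2}Ef^{-3}\,ds,\qquad F_-=\frac12\int_{-\infty}^\tau e^{s/2}Ef^{-3}\,ds.$$
As $\tau\to\infty$ we have $F_+=1+o(e^{-\tau})$ and $F_-\to\mathcal M(E)/2$. Moreover,
$$|\dot f|\le f/2,\qquad e^{\tau/2}\le f\le e^{\tau/2}+\tfrac12\mathcal M(E)e^{-\tau/2}.\tag{2.9}$$
Inserting the upper bound in the definition of $\mathcal M$, we obtain
$$\int_{-T}^\infty e^{-\tau}E\,d\tau\le C(T,c)\qquad\text{whenever }\mathcal M(E)\le c.\tag{2.10}$$

Next we introduce the lapse. Let $U\ge0$ have bounded integrals over unit intervals, and let $\int_0^\infty U<\infty$. Solving with $\omega(-n)=0$ and letting $n\to\infty$, we find a solution of
$$\dot\omega+\omega+\omega^2=\frac U4,\qquad0\le\omega(\tau)\le\frac14\int_{-\infty}^\tau e^{s-\tau}U\,ds.\tag{2.11}$$
It is bounded, it is integrable on $(0,\infty)$, and it tends to $0$ at $+\infty$. Bounded nonnegative solutions for two potentials satisfy
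$$|\omega_1-\omega_2|(\tau)\le\frac14\int_{-\infty}^\tau e^{s-\tau}|U_1-U_2|\,ds.\tag{2.12}$$
The function
$$g_U(\tau)=\exp\Big(\frac\tau2-\int_\tau^\infty\omega\,ds\Big)\le e^{\tau/2}$$
solves $4\ddot g_U=(1+U)g_U$. For $E\in\mathcal E$ we set
$$g=g_U\ \text{ with }\ U=6Ef^{-4},\qquad a=gf^{-3}.$$
Thus
$$4\ddot g=g+6Ef^{-4}g,\tag{2.13}$$
and $e^\tau a\to1$ as $\tau\to\infty$.

**Lemma 2.2.** *For $E,\widehat E\in\mathcal E$ there is a function $\widehat a$ such that*
$$\mathcal M(\widehat E)-\mathcal M(E)=\int_{\mathbb R}\widehat a\,(\widehat E-E)\,d\tau,\qquad0<\widehat a\le\min\{e^{-\tau},Ce^{\tau/2}\},\tag{2.14}$$
*where $C$ is locally uniform in $E,\widehat E$. As $\widehat E\to E$, both $\widehat a$ and the weight $a$ belonging to $\widehat E$ converge locally uniformly to the weight $a$ belonging to $E$.*

*Proof.* Let $z=\widehat f-f$ and $U=2E(f^{-3}-\widehat f^{-3})/z\ge0$, with the value $6Ef^{-4}$ where $z=0$. By (2.7), $U$ is admissible in (2.11). From (2.5),
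$$4\frac d{d\tau}(z\dot g_U-\dot zg_U)=2g_U\widehat f^{-3}(\widehat E-E).$$
The bracket tends to $0$ at $-\infty$. By (2.8) it equals $g_U\big(e^{-\tau/2}(\widehat F_--F_-)+\omega z\big)$, which tends to $\frac12(\mathcal M(\widehat E)-\mathcal M(E))$ at $+\infty$. This gives the identity with $\widehat a=g_U\widehat f^{-3}$. The bounds follow from (2.7) and (2.9).

If $\widehat E\to E$, then $\widehat f\to f$ locally uniformly, by compactness and uniqueness. Hence $U$ and $6\widehat E\widehat f^{-4}$ converge to $6Ef^{-4}$ in $L^1(-T,\infty)$ for every $T$, with uniformly bounded integrals over unit intervals. The last assertion now follows from (2.12). ∎

Let $H$ be the Hilbert space of maps $u:\mathbb R\to\mathbb R^\ell$ with
$$\|u\|^2=\int_{\mathbb R}e^{-\tau}(|\dot u|^2+|u|^2)\,d\tau<\infty.$$
We set
$$E(u)=|\dot u|^2+\widetilde V(w^*+u),\qquad I(u)=\mathcal M(E(u)).$$
By (2.4), $u\mapsto E(u)-\frac12Q^2$ is a $C^1$ map from $H$ to $L^1(e^{-\tau}d\tau)$. Lemma 2.2 and dominated convergence show that $I\in C^1(H,\mathbb R)$ and
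$$dI(u)v=\int_{\mathbb R}a\big(2\dot u\cdot\dot v+\nabla\widetilde V(w^*+u)\cdot v\big)\,d\tau.\tag{2.15}$$

For $u=0$ the solution of (2.5) is $f=(e^\tau+Q)^{1/2}$, the extremal Reissner–Nordström geometry. Thus $I(0)=Q$.

Let $S:H\to H$ change the sign of $u_j$, and let $H_0=\{u:u_j\equiv0\}$ be its fixed space. Then $I\circ S=I$. By (2.3) and (2.14),
$$I\ge Q\quad\text{on }H_0.\tag{2.16}$$

### 2.3. The augmented functional

The translations $\Phi_\theta$ form a strongly continuous group on $H$ which commutes with $S$, and $\|\Phi_\theta u\|^2=e^{-\theta}\|u\|^2$. The orbits are in general not differentiable. However, if $f$ solves (2.6) for the density $e^{-2\theta}E$, then $e^{\theta/2}f(\cdot-\theta)$ solves it for $E(\cdot-\theta)$. Therefore
$$J(\theta,u):=I(\Phi_\theta u)=e^\theta\mathcal M\big(e^{-2\theta}E(u)\big).$$
By Lemma 2.2, $J\in C^1(\mathbb R\times H,\mathbb R)$ and
$$P(u)=\partial_\theta J(0,u)=I(u)-2\int_{\mathbb R}aE(u)\,d\tau.\tag{2.17}$$

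The *mass function* and the *Komar mass* are
$$m=\tfrac12f^2-2\dot f^2,\qquad K=f\dot g-g\dot f.$$
By (2.5), (2.9) and (2.13),
$$\dot m=2\dot ff^{-3}E,\qquad \dot K=2aE,\qquad|\dot m|\le e^{-\tau}E,\qquad \dot K\le2e^{-\tau}E.\tag{2.18}$$
We have $m=2F_+F_-$ and $K(-\infty)=0$. Hence $K\ge0$ and
$$m(+\infty)=I(u),\qquad K(+\infty)=I(u)-P(u).\tag{2.19}$$

## 3. Existence of solitons

### 3.1. Behavior at the two ends

We first identify the limits that will arise. The area radius, the lapse and their logarithmic derivatives are
$$r=f^2,\qquad N=g/f,\qquad y=\dot r/r,\qquad\kappa=\dot N/N.$$
Similar variables were used for $SU(2)$ in [BFM]. In these terms
$$a=N/r,\qquad m=\tfrac12r(1-y^2),\qquad K=rN\kappa.$$

**Proposition 3.1.** *Let $f,g>0$ and $w:\mathbb R\to\mathcal B$ be $C^2$ solutions of (2.5), (2.13) and*
$$\frac d{d\tau}(a\dot w)=\frac a2\nabla V(w),\tag{3.1}$$
*where $E=|\dot w|^2+V(w)$. Suppose that $|y|\le1$ and $K\ge0$ on $\mathbb R$, and that as $\tau\to\infty$*
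$$e^{-\tau}r\to1,\quad N\to1,\quad y\to1,\quad m\to c,\quad K\to c,\qquad\text{where }0<c<Q.$$
*Then $r:\mathbb R\to(0,\infty)$ is a diffeomorphism. As functions of $r$, the triple $w$, $m$, $\sigma=N/y$ is a soliton of mass $c$ satisfying (i)–(iii) of Theorem 1.2.*

We need an elementary fact.

**Lemma 3.2.** *Suppose that $\ddot\zeta+(1+o(1))\dot\zeta+(\Lambda+o(1))\zeta=0$ and $(\zeta,\dot\zeta)\to0$ as $\tau\to-\infty$. Then $\zeta=0$ near $-\infty$.*

*Proof.* The positive definite form $\mathcal L=\dot\zeta^2+\zeta\dot\zeta+(\Lambda+\frac12)\zeta^2$ satisfies
$$\dot{\mathcal L}=-(1+o(1))(\dot\zeta^2+\Lambda\zeta^2).$$
So $\mathcal L$ is nonincreasing near $-\infty$, and its limit there is $0$. ∎

*Proof of Proposition 3.1.* The three equations can be written as
$$\dot y=\frac{1-y^2}2-\frac E{r^2},\qquad\dot\kappa=\frac{2E}{r^2}-\kappa^2-y\kappa,\qquad\ddot w+(\kappa-y)\dot w=\frac12\nabla V(w).\tag{3.2}$$
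Note that $\kappa\ge0$. Also $aE=\dot K/2$ is integrable on $\mathbb R$.

**Step 1: The remaining Einstein equation holds.**

The derivatives of $4\dot f\dot g-fg$ and of $2a(V-|\dot w|^2)$ are $-2\dot aE$ and $2\dot aE$, respectively. Their sum
$$2yK-2Nm+2a(V-|\dot w|^2)$$
is therefore constant. Letting $\tau\to\infty$ along a sequence on which $aE\to0$, we find that the constant is $2c-2c=0$. Division by $rN$ gives
$$2y\kappa+y^2-1+\frac{2(V-|\dot w|^2)}{r^2}=0.\tag{3.3}$$
Together with (3.2) this yields
$$\dot y=y\kappa-\frac{2|\dot w|^2}{r^2},\qquad\dot\kappa=\frac{4V}{r^2}+y^2-1+y\kappa-\kappa^2.\tag{3.4}$$
Thus $(y/N)^{\displaystyle\cdot}=-2|\dot w|^2/(r^2N)\le0$. Since $y/N\to1$ at $+\infty$, we get $y\ge N>0$.

Hence $r$ increases from some $r_0\ge0$ to $\infty$. We have $d/d\tau=ry\,d/dr$, $\mu=y^2$ and $a\dot w=\sigma\mu w'$. The first equation in (2.18), the first equation in (3.4), and (3.1) become the three equations (1.1) on $(r_0,\infty)$.

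**Step 2: $r_0=0$.**

Suppose that $r_0>0$. All limits in this step are taken as $\tau\to-\infty$.

By (3.4), $\dot\kappa\le C-\kappa^2/2$. Since $\kappa$ does not blow up in backward time, it is bounded. By (3.3) and (3.2), $\dot w$, $\ddot w$ and $\dot y$ are then bounded on $(-\infty,0]$.

Since $\int_{-\infty}^0y=\log(r(0)/r_0)<\infty$, we get $y\to0$. Integrating the first equation in (3.4) gives $\int_{-\infty}^0|\dot w|^2<\infty$, so $\dot w\to0$. Integrating the last equation in (3.2) over unit intervals gives $\nabla V(w)\to0$. By (3.3), $2V(w)\to r_0^2>0$. The only critical point of $V$ in $\mathcal B$ with $V>0$ is $w^*$. Hence $w\to w^*$ and $r_0=Q$.

Now $\dot\kappa=1-\kappa^2+o(1)$. As $\kappa$ is bounded and nonnegative for all negative $\tau$, this forces $\kappa\to1$. The component $w_j$ solves the linear equation
$$\ddot w_j+(\kappa-y)\dot w_j-(hb(w))_jw_j=0,\tag{3.5}$$
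and $(hb(w))_j\to-\Lambda$. By Lemma 3.2 and uniqueness for (3.5), $w_j\equiv0$.

By (2.3), $m'\ge Q^2/(2r^2)$ on $(Q,\infty)$. Since $m\to Q/2$ as $r\downarrow Q$, we obtain $c\ge Q/2+Q/2=Q$. This contradicts $c<Q$.

**Step 3: The center is regular.**

Limits are again taken as $\tau\to-\infty$. The first equation in (3.2) and $0<y\le1$ give
$$\int_{\tau_1}^{\tau_2}\frac E{r^2}\le1+\frac{\tau_2-\tau_1}2\qquad(\tau_1<\tau_2).\tag{3.6}$$
Thus $\int_{\tau-1}^\tau E\le\frac32r(\tau)^2\to0$. It follows that $w$ converges to a vacuum $v$, and that $\xi=w-v$ satisfies $|\xi|\le Cr$ near $-\infty$.

We have
$$V=\xi\cdot A\xi+O(|\xi|^3),\qquad \tfrac12\nabla V=A\xi+O(|\xi|^2),\qquad A_{ik}=2v_ih_{ik}v_k.$$
By (h),
$$\xi\cdot A\xi-2|\xi|^2=-2\sum_{i<k}h_{ik}\lambda_i\lambda_k\Big(\frac{\xi_i}{v_i}-\frac{\xi_k}{v_k}\Big)^2\ge0.\tag{3.7}$$
So $Y=a\dot w\cdot\xi$ satisfies
$$\dot Y=(1+o(1))aE,\qquad|Y|\le\frac{1+o(1)}{2\sqrt2}\,aE.$$
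Since $aE$ is integrable, $Y(-\infty)=0$. Also $K(-\infty)=0$: otherwise $\dot N=K/r$ would be bounded below by a positive constant on $(-\infty,0]$, which is incompatible with $N>0$. Therefore
$$K=2\int_{-\infty}^\tau aE=(2+o(1))Y\le\frac{1+o(1)}{2\sqrt2}\,\dot K.$$
Near $-\infty$ we thus have $\dot K\ge\frac52K$, that is, $2E/r^2\ge\frac52\kappa$. By (3.2),
$$\dot\kappa\ge\kappa\big(\tfrac32-\kappa\big).$$
By (3.6) there are arbitrarily negative times at which $E/r^2\le1$, and hence $\kappa\le\frac45$. Going backward from such a time, $\kappa$ stays at most $\frac45$ and $\dot\kappa\ge\frac23\kappa$. Hence $\kappa=O(e^{2\tau/3})$.

The second equation in (3.2) now gives $\int_{-\infty}^\tau E/r^2=O(e^{2\tau/3})$. The first gives
$$(1-y)^{\displaystyle\cdot}\le-\tfrac12(1-y)+E/r^2,$$
so $1-y=O(e^{2\tau/3})$. Consequently $N$, $\sigma$ and $e^{-\tau}r$ have finite positive limits.

Finally,
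$$\ddot\xi-\dot\xi-A\xi=O\big(e^{2\tau/3}(|\xi|+|\dot\xi|)\big).$$
We know that $\xi=O(e^\tau)$, and the equation gives $\dot\xi=O(e^\tau)$ as well. By (3.7), each characteristic exponent of the left side is either $\ge2$ or $\le-1$. Variation of constants improves the bound on $|\xi|+|\dot\xi|$ first to $O(e^{5\tau/3})$ and then to $O(e^{2\tau})$. Thus $E=O(r^4)$. Since $m'=E/r^2$ and $0\le m\le r/2$, we get $m=O(r^3)$. This proves (1.2). In particular $w_j\not\equiv0$.

**Step 4: $w$ tends to a vacuum at infinity.**

As $\tau\to\infty$ we have $e^\tau a\to1$ and $y-\kappa\to1$. By (3.1), $a\dot w$ has a limit, and this limit is zero because $w$ is bounded. Hence
$$\dot w=-\frac1{2a}\int_\tau^\infty a\nabla V(w)$$
is bounded near $+\infty$, and so is $\ddot w$. The identity
$$(|\dot w|^2-V)^{\displaystyle\cdot}=2(y-\kappa)|\dot w|^2$$
shows that $\int_0^\infty|\dot w|^2<\infty$. As in Step 2, $\dot w\to0$ and $\nabla V(w)\to0$. So $w$ converges to $w^*$ or to a vacuum.

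In the first case, Lemma 3.2 applied to $w_j(-\tau)$ gives $w_j\equiv0$, which is impossible. Thus (1.3) holds with $M=c$.

**Step 5: Properties (i)–(iii).**

Property (ii) follows from $w\in\mathcal B$. By (3.5) the zeros of $w_j$ are simple, and by (1.2) and (1.3) they are finite in number.

Suppose that $w_j$ has no zero. Multiply the $i$-th equation in (3.1) by $b_i(w)/w_i$, sum over $i$ and integrate. The boundary terms vanish by (1.2) and (1.3), so
$$\int_{\mathbb R}a\Big(\sum_i\Big(1+\frac{\lambda_i}{w_i^2}\Big)\dot w_i^2+b\cdot hb\Big)\,d\tau=0.$$
Then $E\equiv0$ and $c=0$, a contradiction. This proves (i).

If $w_i$ is constant, then $b_i\equiv0$ by (1.2). Equation (3.1) gives $\sum_{k\ne i}h_{ik}b_k\equiv0$. Every term is nonnegative, so $w_k$ is constant whenever $h_{ik}\ne0$. For irreducible $h$ all components would be constant, contrary to (i). ∎

**Remark 3.3.** The condition $K(+\infty)=m(+\infty)$ cannot be omitted. For any $c>0$, a constant vacuum together with $f=e^{\tau/2}+\frac c2e^{-\tau/2}$ and $g=e^{\tau/2}$ solves (2.5), (2.13) and (3.1). It has $m\equiv c$ and $K\equiv c/2$, and it violates (3.3).

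### 3.2. The (PSP) condition

*Proof of Proposition 1.3.* Let $I(u_n)\to c\in(0,Q)$, $\|dI(u_n)\|\to0$ and $P(u_n)\to0$. Put $w_n=w^*+u_n$. We give the index $n$ to all quantities associated with $E_n=E(u_n)$, and we pass to subsequences without changing notation.

**Step 1: Local bounds.**

By (2.10) and (2.4), $\int_{-T}^\infty e^{-\tau}(|\dot u_n|^2+|u_n|^2)$ is bounded for each $T$. By (2.9), $f_n$ is locally bounded above and away from zero, and $\dot f_n$ is locally bounded.

Let $U_n=6E_nf_n^{-4}\le6e^{-2\tau}E_n$. For fixed $\tau$, the function $Z(s)=\omega_n(s)-\frac14\int_{\tau-1}^sU_n$ satisfies $\dot Z\le-(Z^+)^2$ on $[\tau-1,\tau]$. Hence $Z(\tau)\le1$, that is,
$$\omega_n(\tau)\le1+\frac14\int_{\tau-1}^\tau U_n.$$
So $\omega_n$ is locally bounded. Since $(e^\tau\omega_n)^{\displaystyle\cdot}\le\frac32e^{-\tau}E_n$, we also have $\omega_n\le Ce^{-\tau}$ for $\tau\ge0$.

Therefore $g_n$ is locally bounded above and away from zero, and $\dot g_n$ is locally bounded. With (2.8) and (2.9) we find, uniformly in $n$,
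$$|e^{-\tau}r_n-1|+|N_n-1|+|y_n-1|\le Ce^{-\tau},\qquad C^{-1}e^{-\tau}\le a_n\le e^{-\tau}\qquad(\tau\ge0).\tag{3.8}$$

**Step 2: Local convergence.**

We may assume that $w_n\rightharpoonup w$ in $H^1_{\rm loc}$, and that $w_n\to w$, $f_n\to f>0$ and $g_n\to g>0$ locally uniformly. Testing $dI(u_n)$ with $\chi(w_n-w)$, where $0\le\chi\in C_c^\infty(\mathbb R)$, gives
$$\int a_n\chi\,\dot w_n\cdot(\dot w_n-\dot w)\to0.$$
Hence $w_n\to w$ in $H^1_{\rm loc}$ and $E_n\to E=|\dot w|^2+\widetilde V(w)$ in $L^1_{\rm loc}$. By (2.5) and (2.13), $f_n\to f$ and $g_n\to g$ in $C^1_{\rm loc}$.

The limit is a $C^2$ solution of (2.5), (2.13) and (3.1), with $\widetilde V$ in place of $V$. It satisfies (3.8), $|y|\le1$ and $K\ge0$.

**Step 3: No mass escapes to $\tau=+\infty$.**

For $T\ge0$ let $\chi_T$ be a cutoff function which is $0$ on $(-\infty,T]$ and $1$ on $[T+1,\infty)$, with $0\le\chi_T\le1$ and $|\dot\chi_T|\le2$. The functions $\chi_Tu_n$ are bounded in $H$. Testing $dI(u_n)$ with them and using (2.4) and (3.8), we obtain
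$$\limsup_{n\to\infty}\int_{T+1}^\infty e^{-\tau}E_n\le Ce^{-T}+C\int_T^{T+1}e^{-\tau}\big(|\dot w|^2+|w-w^*|^2\big).$$
The right side tends to $0$ as $T\to\infty$, by Step 1 and Fatou's lemma. It now follows from (2.18) and (2.19) that
$$m(+\infty)=\lim I(u_n)=c,\qquad K(+\infty)=\lim\big(I(u_n)-P(u_n)\big)=c.$$
This is where the condition $P(u_n)\to0$ is used. In particular $\int_{\mathbb R}aE\le c/2$.

**Step 4: $w$ takes values in $\mathcal B$.**

Define two test functions by
$$\varphi_i=\operatorname{sgn}(w_i)\frac{\beta_i(w_i)^+}{2\sqrt{\lambda_i}}\quad\text{for all }i,\qquad\psi_i=-(w_i^*-w_i)^+\quad(i\ne j),\qquad\psi_j=0.$$
Each component of $\varphi$ and $\psi$ is a nondecreasing Lipschitz function of $w_i$, and $|\varphi|+|\psi|\le C|\beta(w)|$. Moreover
$$\beta_i'(w_i)\varphi_i=\beta_i^+,\qquad \beta_i'(w_i)\psi_i=-D_i^-.$$
Recall that $D_j^-=0$ and that $(hb^*)_i=0$ for $i\ne j$. By (2.1),
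$$\varphi\cdot\nabla\widetilde V=\beta^+\cdot h\beta\ge\beta^+\cdot h\beta^+,\qquad\psi\cdot\nabla\widetilde V=-D^-\cdot hD\ge D^-\cdot hD^-.$$
Therefore
$$\frac d{d\tau}\big(a\dot w\cdot(\varphi+\psi)\big)\ge\frac a2\big(\beta^+\cdot h\beta^++D^-\cdot hD^-\big)\ge0.$$
The function $a\dot w\cdot(\varphi+\psi)$ is thus nondecreasing. It is also integrable on $\mathbb R$, being bounded by $CaE$, so it vanishes identically. Hence $\beta^+=D^-=0$, which means that $w\in\mathcal B$.

We may now replace $\widetilde V$ by $V$, and Proposition 3.1 completes the proof. ∎

### 3.3. A minimax method: Proof of Theorem 1.2

For a compact $S$-invariant set $X\subset H\setminus H_0$, let $\gamma(X)$ be its genus. This is the least $d$ for which there is a continuous map $\phi:X\to\mathbb R^d\setminus\{0\}$ with $\phi(Su)=-\phi(u)$. The genus is subadditive and does not decrease under continuous equivariant maps into $H\setminus H_0$. A sphere in a $k$-dimensional subspace on which $S=-\mathrm{id}$ has genus $k$. See [R, Chapter 7].

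As in Clark's theorem [C], we define
$$c_k=\inf_{\gamma(X)\ge k}\ \max_{u\in X}I(u).$$
The sequence $(c_k)$ is nondecreasing.

**Lemma 3.4.** *We have $0<c_k<Q$ for all $k\ge2$.*

*Proof.* If $\gamma(X)\ge2$, then $u_j(0)=0$ for some $u\in X$. Either $\int_0^1\dot u_j^2\ge\lambda_j/4$, or $|u_j|\le\sqrt{\lambda_j}/2$ on $[0,1]$. In both cases $\int_0^1E(u)\ge\delta_0$, where $\delta_0>0$ depends only on $h$. By (2.9),
$$I(u)\ge\delta_0\big(e^{1/2}+\tfrac12I(u)\big)^{-3}.$$
Hence $c_2>0$.

Let $a_0$ be the weight belonging to $u=0$. For $\zeta$ in a finite-dimensional subspace of $C_c^\infty(\mathbb R)$, (2.2) and Lemma 2.2 give
$$I(\zeta e_j)=Q+\int_{\mathbb R}a_0(\dot\zeta^2-\Lambda\zeta^2)\,d\tau+o(\|\zeta e_j\|^2)\qquad(\zeta\to0).\tag{3.9}$$
For $\zeta=e^{\tau/2}\chi$ we have
$$\int e^{-\tau}(\dot\zeta^2-\zeta^2)=\int\big(\dot\chi^2-\tfrac34\chi^2\big),$$
which is negative for a suitable $\chi\in C_c^\infty(\mathbb R)$. Recall that $\Lambda\ge1$ and that $e^\tau a_0\to1$ at $+\infty$. Take $k$ translates of this $\zeta$ with disjoint supports far to the right. The quadratic form in (3.9) is negative definite on their span, so $I<Q$ on a small sphere in this span. ∎

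For $\chi_1,\dots,\chi_d\in C_c^\infty(\mathbb R)$ we write
$$\Theta(u)=\Big(\int\chi_1u_j\,d\tau,\dots,\int\chi_du_j\,d\tau\Big).$$
We allow $d=0$, in which case $\Theta=0$. Note that $\Theta(Su)=-\Theta(u)$. For $c\in\mathbb R$ and $\delta>0$, consider the condition
$$\|dI(u)\|^2+P(u)^2\ge\delta^2\qquad\text{whenever }\ |I(u)-c|<\delta\ \text{ and }\ |\Theta(u)|<\delta.\tag{3.10}$$

**Lemma 3.5.** *Let $0<c<Q$. Then (3.10) holds for some $\delta$ and some $\Theta$. If there is no soliton of mass $c$ satisfying (i)–(iii), we may take $d=0$.*

*Proof.* The second assertion is immediate from Proposition 1.3.

For the first, choose $\chi_1,\chi_2,\ldots\in C_c^\infty(\mathbb R)$ such that only the zero function in $C(\mathbb R)$ is orthogonal to all of them. Suppose that (3.10) fails for $d=n$ and $\delta=1/n$, for every $n$. Then Proposition 1.3 gives a soliton with $\int\chi_iw_j=0$ for all $i$. Thus $w_j\equiv0$, contrary to (1.2). ∎

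The following deformation result is proved in Section 4.

**Proposition 3.6.** *Assume (3.10). Then there are $\varepsilon\in(0,\delta)$ and $\eta\in C(H,H)$ such that $\eta\circ S=S\circ\eta$ and*
$$I(\eta(u))\le c-\varepsilon\qquad\text{whenever }\ I(u)\le c+\varepsilon\ \text{ and }\ |\Theta(u)|\le\delta/2.$$

*End of the proof of Theorem 1.2.* We first show that for $k\ge2$ there is a soliton of mass $c_k$ satisfying (i)–(iii). If not, we apply Lemma 3.5 and Proposition 3.6 with $c=c_k$ and $d=0$. Choose $X$ with $\gamma(X)\ge k$ and $\max_XI\le c_k+\varepsilon$. Then $I\le c_k-\varepsilon$ on $\eta(X)$. By (2.16), $\eta(X)$ does not meet $H_0$, so $\gamma(\eta(X))\ge k$. This contradicts the definition of $c_k$.

Next we show that $c_k\to Q$. Suppose instead that $c_k\to c<Q$. Take $\delta,\Theta,d$ from Lemma 3.5, and $\varepsilon,\eta$ from Proposition 3.6. Choose $k$ with $c_k>c-\varepsilon$, and choose $X$ with $\gamma(X)\ge k+d$ and $\max_XI\le c+\varepsilon$.

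The map $\Theta$ shows that $X\cap\{|\Theta|\ge\delta/2\}$ has genus at most $d$. So $X'=X\cap\{|\Theta|\le\delta/2\}$ has genus at least $k$. As before, $\eta(X')$ avoids $H_0$, has genus at least $k$, and lies in $\{I\le c-\varepsilon\}$. Hence $c_k\le c-\varepsilon$, a contradiction.

Since $c_k<Q$ and $c_k\to Q$, a subsequence of $(c_k)_{k\ge2}$ is strictly increasing. The corresponding solitons have all the stated properties. ∎

## 4. Deformation argument

We follow the scheme of [IT, Section 4]. On $\mathbb R\times H$ we use the metric
$$\|(\vartheta,v)\|_\theta^2=\vartheta^2+\|\Phi_\theta v\|^2=\vartheta^2+e^{-\theta}\|v\|^2$$
at the point $(\theta,u)$. The group property gives
$$\partial_\theta J(\theta,u)=P(\Phi_\theta u),\qquad d_uJ(\theta,u)v=dI(\Phi_\theta u)\Phi_\theta v.$$
Hence the dual norm of the full derivative $DJ$ satisfies
$$\|DJ(\theta,u)\|_{\theta,*}^2=P(\Phi_\theta u)^2+\|dI(\Phi_\theta u)\|^2.\tag{4.1}$$
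We set $\widetilde\Theta(\theta,u)=\Theta(\Phi_\theta u)$. The next lemma takes the place of the comparison of neighborhoods of the critical set in [IT].

**Lemma 4.1.** *The map $\widetilde\Theta$ is of class $C^1$. There is $L>0$ such that*
$$|D\widetilde\Theta(\theta,u)(\vartheta,v)|\le L\|(\vartheta,v)\|_\theta\qquad\text{whenever }J(\theta,u)\le c+\delta.$$

*Proof.* The $i$-th component of $\widetilde\Theta$ is $\int\chi_i(\tau+\theta)u_j(\tau)\,d\tau$. Its derivative in the direction $(\vartheta,v)$ is
$$\vartheta\int\dot\chi_i\,(\Phi_\theta u)_j+\int\chi_i\,(\Phi_\theta v)_j.$$
The second term is bounded by $C\|\Phi_\theta v\|$. By (2.10) and (2.4), the set $\{I\le c+\delta\}$ is bounded in $L^2_{\rm loc}$, so the first term is bounded by $C|\vartheta|$. ∎

*Proof of Proposition 3.6.* Let
$$\mathcal U=\{|J-c|<\delta,\ |\widetilde\Theta|<\delta\},\qquad\mathcal C=\{|J-c|\le\delta/2,\ |\widetilde\Theta|\le3\delta/4\}.$$
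By (3.10) and (4.1), $\|DJ\|_{\theta,*}\ge\delta$ on the open set $\mathcal U$. Gluing constant vectors by a locally Lipschitz partition of unity, we obtain a locally Lipschitz vector field $W$ on $\mathcal U$ with
$$\|W\|_\theta\le1,\qquad DJ\,W\ge\delta/2.$$
The involution $(\theta,u)\mapsto(\theta,Su)$ preserves $J$, $|\widetilde\Theta|$ and the metric. After averaging, we may therefore assume that $W$ is equivariant.

Choose an invariant, locally Lipschitz function $\rho:\mathbb R\times H\to[0,1]$ which equals $1$ on $\mathcal C$ and has its support in $\mathcal U$. Consider
$$\frac d{dt}(\theta(t),u(t))=-(\rho W)(\theta(t),u(t)),\qquad(\theta(0),u(0))=(0,u).$$
Since $|d\theta/dt|\le1$ and $\|du/dt\|\le e^{\theta/2}$, the solution exists for all $t\ge0$. It depends continuously and equivariantly on $u$, and $J$ is nonincreasing along it. We set
$$t_0=\frac\delta{4L},\qquad\varepsilon=\min\Big\{\frac\delta2,\frac{\delta t_0}4\Big\},\qquad\eta(u)=\Phi_{\theta(t_0)}u(t_0).$$
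The action $\Phi$ is jointly continuous, so $\eta$ is continuous. It commutes with $S$, and $I(\eta(u))=J(\theta(t_0),u(t_0))$.

Let $I(u)\le c+\varepsilon$ and $|\Theta(u)|\le\delta/2$. By Lemma 4.1, $|\widetilde\Theta|\le3\delta/4$ along the trajectory for $0\le t\le t_0$. If $I(\eta(u))>c-\varepsilon$, the trajectory stays in $\mathcal C$ on $[0,t_0]$. Then
$$I(\eta(u))\le c+\varepsilon-\frac{\delta t_0}2\le c-\varepsilon,$$
which is a contradiction. ∎
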